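\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Hd}{\mathcal{H}^d_\rho}
\newcommand{\Cd}{\mathcal{C}^d_\rho}
\newcommand{\osc}{\operatorname{osc}}

\title{Fractional Brownian motion with drift:\\ short proofs of the hitting estimates and of their sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a fractional Brownian motion in $\R^d$ with Hurst index $H$, and let $f$ be a deterministic drift. Erraoui and Hakiki showed that the usual bounds for $\PP\{(B+f)(E)\cap F\neq\emptyset\}$ can fail when $f$ is slightly rougher than $H$-H\"older. For every bounded Borel $f$, they also bounded the probability of hitting a point by the capacity and the Hausdorff measure of the graph of $f$. We give short, self-contained proofs of both theorems. The first follows from an explicit digit construction, which works for every modulus of continuity that is not $O(r^H)$. The second follows by splitting an independent Gaussian translation off $B$.
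\end{abstract}

\section{Introduction}

A basic task of probabilistic potential theory is to decide, from the size of a set, whether a random path can visit it. For Brownian motion the answer is given by a capacity and goes back to Kakutani \cite{Kak}. Peres and Sousi \cite{PS} showed that, for $d\ge2$, a $(1/2)$-H\"older drift does not change it. For a fractional Brownian motion $B$ of index $H$, the work of Bierm\'e, Lacaux and Xiao \cite{BLX}, Chen and Xiao \cite{CX} and Chen \cite{Chen} gives
\begin{equation}\label{chen}
c^{-1}\,\Cd(E\times F)\le \PP\{(B+f)(E)\cap F\ne\emptyset\}\le c\,\Hd(E\times F)
\end{equation}
for every $H$-H\"older drift $f$. Here $\Cd$ and $\Hd$ are the parabolic capacity and Hausdorff measure, defined in Section 2.

What happens for rougher drifts? Erraoui and Hakiki \cite{EH} answered this with two main results, and we reprove both.

The first, \cite[Theorem 4.3]{EH}, answers the question in their title. It says that \eqref{chen} fails for some drift with modulus of continuity $r^H\ell(r)\log^{1/2}(1/r)$, where $\ell$ is any member of a certain class of slowly varying functions. Their drift is a sample path of an auxiliary Gaussian process. The proof uses regular variation, a spectral construction of that process, its modulus of continuity, a hitting theorem for general Gaussian processes, product inequalities for capacities, and Taylor's theorem \cite{Tay} separating capacity from Hausdorff measure.

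We need none of these. We write down $E$, $F$ and $f$, and find a hitting time one digit at a time. The only probabilistic estimate in this construction is Markov's inequality. The result is also stronger: the logarithm is unnecessary, the hitting probability can be close to $1$, and the condition on the modulus is optimal. The closest earlier construction is that of Antunovi\'c, Peres and Vermesi \cite{APV}. They define a drift by digits on a Cantor set and show, path by path, that it remains space-filling after Brownian motion is added. We use the same pathwise principle, with a lacunary target in place of their overlapping Hilbert squares. Cantor functions also serve as drifts in \cite{TW,ABPR}.

The second result, \cite[Theorem 5.1]{EH}, bounds the probability that $B+f$ hits a point in terms of the graph of $f$. Its proof quotes two Gaussian estimates, \cite[Lemmas 3.1 and 3.2]{BLX}, and takes a weak limit of random measures. We keep the classical plan of a covering and a second moment, using indicators as in \cite{DS}. The simplification is that one short lemma, proved here, replaces both quoted estimates, and that no limit measure is needed. We work with arbitrary space-time sets, as Taylor and Watson \cite{TW} did for Brownian motion. The drift then never enters the computation, and \eqref{chen} follows as well.

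Section 2 recalls the definitions. Section 3 proves the space-time estimate, Section 4 the sharpness theorem, and Section 5 the theorem on hitting points. Results of \cite{EH} are numbered as in the arXiv version.

Throughout, $\|\cdot\|$ is the Euclidean norm and $|J|$ is the length of an interval $J$. The letter $C$ denotes a positive finite constant that may change from line to line.

\section{Preliminaries on Hausdorff measure and capacity}

Fix $H\in(0,1)$, $d\ge1$ and $\I=[a,b]$ with $0<a<b\le1$. The parabolic metric on $\R_+\times\R^d$ is
\[
\rho((s,x),(t,y))=\max\{|t-s|^H,\|x-y\|\}.
\]
For a Borel set $A\subset\R_+\times\R^d$, let
\[
\Hd(A)=\lim_{\delta\downarrow0}\,\inf\sum_i(2r_i)^d,\qquad
\Cd(A)=\sup_\mu\frac1{\mathcal E(\mu)},\qquad
\mathcal E(\mu)=\iint\frac{\mu(du)\,\mu(dv)}{\rho(u,v)^d}.
\]
The infimum is over countable covers of $A$ by open $\rho$-balls of radii $r_i\le\delta$. The supremum is over probability measures carried by $A$. We write $Gr_E(f)=\{(t,f(t)):t\in E\}$. The space $C^w(\I)$ consists of the functions $f:\I\to\R^d$ with $\|f(t)-f(s)\|\le Cw(|t-s|)$ for some $C$, and $C^H(\I)$ is the case $w(r)=r^H$.

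The process $B=(B_1,\dots,B_d)$ is centered Gaussian with continuous paths and independent coordinates. It satisfies $B(0)=0$ and $\EE(B_i(t)-B_i(s))^2=|t-s|^{2H}$. The probability space is complete, so the hitting events below are measurable by the projection theorem. For a bounded interval $J\subset\R_+$, put $\osc(J)=\sup_{s,t\in J}\|B(t)-B(s)\|$. By scaling and stationarity of increments,
\begin{equation}\label{osc}
\EE[\osc(J)^p]=\kappa_p\,|J|^{Hp},\qquad p\ge1.
\end{equation}
Here $\kappa_p<\infty$, because the supremum norm of a continuous Gaussian process on $[0,1]$ has finite moments (Fernique's theorem).

\section{Hitting probabilities for space-time sets and regular drifts}

\begin{theorem}\label{spacetime}
For every $M>0$ there is $c=c(H,d,\I,M)\ge1$ such that, for all Borel sets $A\subset\I\times[-M,M]^d$,
\[
c^{-1}\,\Cd(A)\le\PP\{Gr_{\I}(B)\cap A\ne\emptyset\}\le c\,\Hd(A).
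\]
\end{theorem}

Both bounds come from the following lemma. The Fourier step in its proof is Pitt's argument for strong local nondeterminism \cite[Lemma 7.1]{Pitt}.

\begin{lemma}\label{shift}
Let $R\ge0$ be measurable with respect to the increments $B(t)-B(t')$, $t,t'\in\I$. Then for all $s\in\I$ and $x\in\R^d$,
\[
\PP\{\|B(s)-x\|<R\}\le C\,\EE[R^d],\qquad C=C(H,d,\I).
\]
\end{lemma}

\begin{proof}
It suffices to find a nondegenerate Gaussian vector $Z$ independent of the process $Y(t)=B(t)-Z$, $t\in\I$. Indeed, $R$ is then a function of $Y$. Given $Y$, the event asks that $Z$, which has a bounded density, lie in a fixed ball of radius $R$.

We construct $Z$ coordinate by coordinate, so assume $d=1$. Let $Z$ be the element of least norm in the closed affine hull of $\{B(t):t\in\I\}$ in $L^2(\PP)$. Then $Z$ is orthogonal to every $B(t)-Z$. These variables are centered and jointly Gaussian, so $Z$ is independent of $Y$.

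It remains to see that $Z\ne0$. Put $e_t(\xi)=e^{it\xi}-1$. By scaling, $\int_\R|e_t-e_s|^2|\xi|^{-1-2H}d\xi$ is a constant multiple of $|t-s|^{2H}$. Polarization gives, for real $\lambda_j$,
\[
\int_\R\Big|\sum_j\lambda_je_{t_j}(\xi)\Big|^2\frac{d\xi}{|\xi|^{1+2H}}=C\,\EE\Big(\sum_j\lambda_jB(t_j)\Big)^2.
\]
Take $\varphi\in C_c^\infty(\R)$ with $\varphi(0)=0$ and $\varphi=1$ on $\I$. Write $\varphi(t)=\int e^{it\xi}\psi(\xi)\,d\xi$ with $\psi$ a Schwartz function, so that $\int e_t\psi\,d\xi=1$ for $t\in\I$. If $t_j\in\I$ and $\sum\lambda_j=1$, the Cauchy--Schwarz inequality gives
\[
1=\Big|\int_\R\sum_j\lambda_je_{t_j}\psi\,d\xi\Big|^2
\le C\,\EE\Big(\sum_j\lambda_jB(t_j)\Big)^2\int_\R|\psi(\xi)|^2|\xi|^{1+2H}d\xi .
\]
The last integral is finite, so the affine hull is at positive distance from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spacetime}]
\emph{Upper bound.} Consider a $\rho$-ball with center $(s_0,x)$ and radius $r$ that meets $A$. Fix a point $s$ in the interval $J=\{t\in\I:|t-s_0|^H<r\}$. If $Gr_\I(B)$ meets the ball, then $\|B(s)-x\|<r+\osc(J)$. By Lemma \ref{shift} and \eqref{osc}, this has probability at most $Cr^d$. Summing over a cover of $A$ gives the upper bound.

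\emph{Lower bound.} For $\varepsilon\in(0,1)$ and $u=(s,x)\in A$, let $D_u=\{\|B(s)-x\|<\varepsilon\}$. We claim that, for $u=(s,x)$ and $v=(t,y)$ in $A$,
\begin{equation}\label{moments}
\PP(D_u)\ge C^{-1}\varepsilon^d,\qquad
\PP(D_u\cap D_v)\le C\varepsilon^{2d}\rho(u,v)^{-d}.
\end{equation}
The first inequality holds because $x\in[-M,M]^d$ and the variance $s^{2H}$ lies in $[a^{2H},1]$. For the second, note that $D_u\cap D_v$ is contained in
\[
\Gamma=\{\|B(t)-B(s)-(y-x)\|<2\varepsilon\}.
\]
Lemma \ref{shift} with $R=\varepsilon\mathbf 1_\Gamma$ gives $\PP(D_u\cap D_v)\le C\varepsilon^d\,\PP(\Gamma)$. So we need $\PP(\Gamma)\le C\varepsilon^d\rho(u,v)^{-d}$, and we may assume $\rho(u,v)>4\varepsilon$. Put $h=|t-s|^H$. If $h=0$, then $\Gamma$ is empty. Otherwise the density of $B(t)-B(s)$ at a point $z$ within $2\varepsilon$ of $y-x$ is
\[
(2\pi h^2)^{-d/2}e^{-\|z\|^2/(2h^2)}\le C\max\{h,\|z\|\}^{-d}\le C\,(\rho(u,v)/2)^{-d}.
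\]
This proves \eqref{moments}.

Let $\mu$ be a probability measure on $A$ with $\mathcal E(\mu)<\infty$. Choose a compact $K\subset A$ with $\mu(K)\ge1/2$, and set $N_\varepsilon=\int_K\mathbf 1_{D_u}\,\mu(du)$. By Cauchy--Schwarz and \eqref{moments},
\[
\PP\Big\{\min_{(s,x)\in K}\|B(s)-x\|<\varepsilon\Big\}\ge\PP\{N_\varepsilon>0\}
\ge\frac{(\EE N_\varepsilon)^2}{\EE[N_\varepsilon^2]}\ge\frac1{C\,\mathcal E(\mu)}.
\]
As $\varepsilon\downarrow0$, the left side decreases to $\PP\{Gr_\I(B)\cap K\ne\emptyset\}$. Taking the supremum over $\mu$ finishes the proof.
\end{proof}

\begin{corollary}[Chen \cite{Chen}; {\cite[Theorem 3.1]{EH}}]\label{regular}
If $f\in C^H(\I)$, then \eqref{chen} holds for all Borel sets $E\subset\I$ and $F\subset[-M,M]^d$, with $c=c(H,d,\I,M,f)$.
\end{corollary}

\begin{proof}
Extend $f$ by $f(a)$ to the left of $\I$ and by $f(b)$ to the right. The bijection $T(t,y)=(t,y-f(t))$ is bi-Lipschitz for $\rho$, so it changes $\Hd$ and $\Cd$ by bounded factors. Apply Theorem \ref{spacetime} to $A=T(E\times F)$.
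\end{proof}

\section{Sharpness of the H\"older condition on the drift}

A \emph{modulus} is a nondecreasing subadditive function $w:\R_+\to\R_+$ with $w(0)=w(0+)=0$.

\begin{theorem}\label{sharp}
Let $w$ be a modulus with $\limsup_{r\downarrow0}w(r)/r^H=\infty$, and let $\varepsilon\in(0,1)$. There are a drift $f\in C^w(\I)\setminus C^H(\I)$ and compact sets $E\subset\I$, $F\subset\R^d$ such that
\[
\Cd(E\times F)=\Hd(E\times F)=0
\qquad\text{and}\qquad
\PP\{(B+f)(E)\cap F\ne\emptyset\}\ge1-\varepsilon.
\]
\end{theorem}

The idea is as follows. At stage $n$, the target keeps only a fraction of order $1/k_n$ of space, in evenly spaced slabs. Within a time too short for $B$ to move much, the drift offers $k_n$ translations, and one of them lands in a slab.

\begin{proof}
Let $k_n=q^{3^n}$ for $n\ge1$, so that $k_1\cdots k_{n-1}\le k_n^{1/2}$. Choose the integers $q,M\ge2$ so large that
\begin{equation}\label{eps}
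\frac{\kappa_1}{M-1}+2\kappa_1\sum_{n\ge1}k_n^{-1/2}\le\varepsilon .
\end{equation}
Start from $r_0=b-a$ and $\eta_0=1$. Choose $r_1,r_2,\ldots>0$ in turn so that, with $\eta_n=k_n^2r_n^H$,
\begin{equation}\label{scales}
2k_nr_n\le r_{n-1},\qquad k_n\eta_n\le\eta_{n-1},\qquad k_n\eta_n\le w(r_n).
\end{equation}
The first two conditions hold for all small $r_n$. The third reads $w(r_n)/r_n^H\ge k_n^3$, which has arbitrarily small solutions by hypothesis.

\medskip
\noindent\emph{Step 1: the sets and the drift.}
For a sequence of digits $j_n\in\{0,\dots,k_n-1\}$, put
\[
t_n=a+\sum_{m=1}^n2j_mr_m,\qquad y_n=\sum_{m=1}^nj_m\eta_m .
\]
By \eqref{scales}, $2j_mr_m\le r_{m-1}-r_m$ and $j_m\eta_m\le\eta_{m-1}-\eta_m$. Hence the limits $t=\lim t_n$ and $y=\lim y_n$ exist, and
\begin{equation}\label{tails}
0\le t-t_n\le r_n,\qquad 0\le y-y_n\le\eta_n\qquad(n\ge0).
\end{equation}
Let $E\subset\I$ be the set of all these $t$. It is compact, being a continuous image of the space of digit sequences. Let
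\[
F=\{x\in[-M,M]^d:\ \operatorname{dist}(x_1,k_n\eta_n\mathbb Z)\le3\eta_n\text{ for all }n\ge1\},
\]
which is also compact.

If two digit sequences first differ at place $n$, then \eqref{tails} and \eqref{scales} give
\[
|t-t'|\ge r_n,\qquad |y-y'|\le k_n\eta_n\le w(r_n)\le w(|t-t'|).
\]
So $g(t)=y$ defines a function on $E$ with modulus $w$. Since $w$ is nondecreasing and subadditive, McShane's formula \cite{McS}, $g(t)=\inf_{s\in E}\{g(s)+w(|t-s|)\}$, extends it to $\I$ with the same modulus. Set $f=(g,0,\dots,0)\in C^w(\I)$. We have $f\notin C^H(\I)$, because $g(a+2r_n)-g(a)=k_n^2r_n^H$.

\medskip
\noindent\emph{Step 2: $E\times F$ is null.}
The set $E$ is covered by the family $\mathcal J_n$ of all intervals $[t_{n-1},t_{n-1}+2k_nr_n]$. This family satisfies
\begin{equation}\label{intervals}
\#\mathcal J_n\le k_n^{1/2},\qquad |J|^H\le2\eta_n/k_n\le\eta_n\quad(J\in\mathcal J_n).
\end{equation}
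Since $k_n\eta_n\le1$, the set $F$ lies in at most $C/(k_n\eta_n)$ slabs of width $6\eta_n$, with $C$ independent of $n$. It is therefore covered by $Ck_n^{-1}\eta_n^{-d}$ cubes of side $\eta_n$. Thus $E\times F$ is covered by $Ck_n^{-1/2}\eta_n^{-d}$ balls of $\rho$-radius $2\sqrt d\,\eta_n$. Letting $n\to\infty$ gives $\Hd(E\times F)=0$. Then $\Cd(E\times F)=0$ by Theorem \ref{spacetime}.

\medskip
\noindent\emph{Step 3: the target is hit.}
Consider the event
\[
G=\{\osc([0,1])\le M-1\}\cap\{\osc(J)\le\eta_n\text{ for all }n\ge1,\ J\in\mathcal J_n\}.
\]
By Markov's inequality, \eqref{osc} and \eqref{intervals}, we have $\PP\{\osc(J)>\eta_n\}\le2\kappa_1/k_n$ for $J\in\mathcal J_n$. So $\PP(G^c)$ is at most the left side of \eqref{eps}.

Fix a path in $G$ and choose digits inductively. Given $j_1,\dots,j_{n-1}$, the $k_n$ numbers
\[
B_1(t_{n-1})+y_{n-1}+j\eta_n,\qquad 0\le j<k_n,
\]
are equally spaced modulo $k_n\eta_n$. We can therefore choose $j_n$ so that $B_1(t_{n-1})+y_n$ is within $\eta_n$ of $k_n\eta_n\mathbb Z$.

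Let $t\in E$ be the point with these digits. For every $n$, we have $|B_1(t)-B_1(t_{n-1})|\le\eta_n$ by the definition of $G$, and $|g(t)-y_n|\le\eta_n$ by \eqref{tails}. Hence $B_1(t)+g(t)$ is within $3\eta_n$ of $k_n\eta_n\mathbb Z$. Also $\|B(t)\|\le M-1$ and $0\le g(t)\le1$. Thus $(B+f)(t)\in F$.
\end{proof}

The function $w$ used in \cite{EH} is not monotone on its whole domain. The next statement covers it.

\begin{corollary}\label{source}
The conclusion of Theorem \ref{sharp} holds for every continuous $w:(0,b-a]\to(0,\infty)$ such that $w(r)\to0$ and $w(r)/r^H\to\infty$ as $r\downarrow0$. In particular, \cite[Theorem 4.3]{EH} holds.
\end{corollary}

\begin{proof}
Put $\widetilde w(r)=\inf_{0<u\le b-a}w(u)(1+r/u)$. This function is concave and nondecreasing, vanishes at $0$, and is at most $2w$ on $(0,b-a]$. So it is a modulus, and $C^{\widetilde w}(\I)\subset C^w(\I)$. Since $1+r/u\ge(r/u)^H$, every $\delta\in(0,b-a)$ satisfies
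\[
\widetilde w(r)\ge\min\Big\{r^H\inf_{u\le\delta}\frac{w(u)}{u^H},\ \min_{\delta\le u\le b-a}w(u)\Big\}.
\]
Hence $\widetilde w(r)/r^H\to\infty$, and Theorem \ref{sharp} applies to $\widetilde w$.

Theorem 4.3 of \cite{EH} asserts this conclusion, with positive probability in place of $1-\varepsilon$, for $w(r)=r^H\ell(r)\log^{1/2}(1/r)$. There $\ell(r)$ is a constant multiple of $L(1/r)^{-1/2}$, where $L$ is positive, continuous, slowly varying and bounded at infinity. So $\ell$ is bounded away from $0$ near $0$. As $b-a<1$, this $w$ meets our hypotheses.
\end{proof}

\begin{remark}
(i) Let $w$ be a modulus. By Corollary \ref{regular} and Theorem \ref{sharp}, the estimates \eqref{chen} hold for all $f\in C^w(\I)$ and all compact $E$, $F$ if and only if $w(r)=O(r^H)$ as $r\downarrow0$.

(ii) Our target $F$ is built together with the drift. The method of \cite{EH} also handles certain prescribed Ahlfors--David regular targets. That is not part of the statement of their theorem, and we do not pursue it.
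\end{remark}

\section{Hitting points}

We now drop all continuity assumptions on the drift.

\begin{theorem}[{\cite[Theorem 5.1]{EH}}]\label{points}
Let $f:[0,1]\to\R^d$ be bounded and Borel, and let $M>0$. There is $c\ge1$, depending only on $H$, $d$, $\I$, $M$ and $\sup\|f\|$, such that for all Borel $E\subset\I$ and all $x\in[-M,M]^d$,
\[
c^{-1}\,\Cd(Gr_E(f))\le\PP\{\exists\,t\in E:(B+f)(t)=x\}\le c\,\Hd(Gr_E(f)).
\]
\end{theorem}

\begin{proof}
The event says that $Gr_\I(B)$ meets $A=Gr_E(x-f)$. This is a Borel subset of $\I\times[-M',M']^d$, where $M'=M+\sup\|f\|$. It is the image of $Gr_E(f)$ under the $\rho$-isometry $(t,y)\mapsto(t,x-y)$, so it has the same capacity and the same Hausdorff measure. Apply Theorem \ref{spacetime}.
\end{proof}

\begin{remark}
For any bounded Borel target $F$, Theorem \ref{spacetime} likewise bounds $\PP\{(B+f)(E)\cap F\ne\emptyset\}$ from both sides, in terms of the sheared set $\{(t,y-f(t)):t\in E,\ y\in F\}$.
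\end{remark}

\end{document}
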